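\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lema}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\hh}{\mathbf h_0}
\newcommand{\kk}{\mathbf k}
\newcommand{\EXP}{\mathbf e}
\newcommand{\Imag}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large A closed formula for the Evans-Hudson dilation of a class of\\
quantum dynamical semigroups on UHF algebras}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Goswami, Sahu and Sinha that a
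class of quantum dynamical semigroups with unbounded generator on UHF
algebras admits Evans-Hudson dilations. The flow is written down
explicitly in terms of Weyl operators. It is a strong limit of
conjugations by unitaries, hence homomorphic, and its stochastic equation
is checked by differentiating an exponential. Covariance and the range of
the flow are obtained from the same formulas.
\end{abstract}

\section{Introduction}

A quantum dynamical semigroup (QDS) on a $C^*$-algebra $\A$ is a strongly
continuous semigroup of completely positive contractions. An Evans-Hudson
(EH) dilation realises it as the vacuum expectation of a family of
$*$-homomorphisms $j_t$ which solve a quantum stochastic differential
equation (QSDE) in Fock space. Such dilations always exist when the
generator is bounded \cite{GS,GPS}. Goswami, Sahu and Sinha
\cite[Theorem 3.3]{GSS} obtained them for a class of QDS with unbounded
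generator, taken from Matsui's work \cite{Ma} on UHF algebras. They solve
the QSDE by Picard iteration, controlled by estimates on multiple
commutators. A second iteration, based on the quantum It\^o formula, gives
multiplicativity, and a square root argument gives boundedness. Two
general methods have appeared since. Das, Goswami and Sinha \cite{DGS}
extend the results of \cite{GSS} by means of a homomorphism theorem and a
Trotter product formula for flows. Belton and Wills \cite{BW} construct
flows as series of quantum Wiener integrals, under a growth condition on
the iterates of the generator, and use a higher order It\^o formula for
multiplicativity.

In this article we show that the equation of \cite{GSS} can be solved in
closed form. Its coefficients $r_k$ lie in a commutative subalgebra, which
is normalised by the standard unitary basis $\{U_h\}$ of the local
algebra. In finite volume the flow is therefore conjugation by a Weyl
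operator. When $U_h$ is conjugated, the Weyl relation cancels everything
that diverges with the volume, and leaves
\[
j_t(U_h)=U_h\,e^{itH}\,\W_t(b),\qquad
b_k=r_k-U_h^*r_kU_h,\qquad H=\sum_k\Imag(r_k^*b_k).
\]
The construction needs one estimate, on single commutators. It uses no
iteration, no It\^o formula and no existence theorem for any QSDE.
Uniqueness comes down to Gronwall's argument. The method depends on the
commutativity in the model, and does not replace the general theorems of
\cite{DGS,BW}.

The ingredients have a history. The cancellation is the stochastic
counterpart of the one by which Emch \cite{Em} and Radin \cite{Ra} solved
the Hamiltonian dynamics of generalised Ising models. Representations made
of a phase times the Weyl operator of a cocycle are familiar from Araki
\cite{Ar} and Parthasarathy and Schmidt \cite{PS}, and Arhancet \cite{Ah}
gives explicit Gaussian dilations of semigroups of self-adjoint Schur
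multipliers. Sahu and Singh \cite[closing remark]{SS} obtain an EH flow on
a UHF algebra as a limit of finite volume flows. In their model the
coefficients have disjoint supports, and the approximations are eventually
constant on local elements. I have not found the formula above, or a proof
along these lines, in the literature.

The theorem is proved in Section 3, which is the core of the paper.
Section 4 deduces covariance. Section 5 clarifies which tensor product
contains the range of the flow.

\section{Notation and preliminaries}

Fix positive integers $N$ and $d$. Let $\A$ be the UHF algebra
$\bigotimes_{j\in\Zd}M_N(\mathbb C)$, acting on the GNS space $\hh$ of its
trace, and let $\A_{loc}$ be the dense $*$-algebra of finitely supported
elements. We write $x^{(j)}$ for the matrix $x$ placed at the site $j$.
The translation by $k\in\Zd$ is denoted by $\tau_k$, and so is the unitary
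that implements it on $\hh$.

Let $U,V$ be unitaries generating $M_N(\mathbb C)$ with $U^N=V^N=1$ and
$UV=wVU$, where $w$ is a primitive $N$-th root of unity. For a finitely
supported $h=(\alpha_j,\beta_j)_{j\in\Zd}$ with entries in
$\{0,\dots,N-1\}^2$, put $U_h=\prod_j(U^{\alpha_j}V^{\beta_j})^{(j)}$, and
let $|h|$ be the size of the support of $h$. The unitaries $U_h$ span
$\A_{loc}$.

Fix $W=U^\alpha V^\beta$. Let $\D_{loc}$ be the $*$-algebra generated by
the $W^{(j)}$, $j\in\Zd$, and let $\D$ be its closure. Then $\D$ is
commutative, unital and translation invariant. Each $U_h$ commutes with
each $W^{(j)}$ up to a scalar, so
\begin{equation}\label{normal}
U_h^*\,\D\,U_h=\D .
\end{equation}
For a finitely supported $g=(g_j)_{j\in\Zd}$ with entries in
$\{0,\dots,N-1\}$, put $W_g=\prod_j(W^{(j)})^{g_j}$. As in \cite{GSS}, we
fix
\begin{equation}\label{r}
r=\sum_g c_gW_g\in\D\qquad\text{with}\qquad\sum_g|c_g|\,|g|^2<\infty,
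\end{equation}
and set $r_k=\tau_k(r)$,
\[
\delta_k(x)=[x,r_k],\qquad \delta_k^\dag(x)=[r_k^*,x],\qquad
\LL_k(x)=\tfrac12\{\delta_k^\dag(x)\,r_k+r_k^*\,\delta_k(x)\}.
\]
The semigroup to be dilated is defined by the following result, which we
use only to identify the vacuum expectation of the flow.

\begin{thm}[Matsui \cite{Ma}; see {\cite[Theorem 2.1]{GSS}}]
The Lindbladian $\LL=\sum_k\LL_k$ is defined on a $*$-subalgebra
$\C^1(\A)\supseteq\A_{loc}$, and its closure $\hat\LL$ generates a
conservative QDS $P_t$ on $\A$.
\end{thm}

We turn to Fock space, for which our references are \cite{HP,KRP}. Inner
products are linear on the right. Let $\kk_0=\ell^2(\Zd)$, with standard
basis $\{e_k\}$, and let $\Gamma$ be the symmetric Fock space over
$\kk=L^2(\mathbb R_+,\kk_0)$. For $f=\sum_kf_ke_k\in\kk$, the exponential
vector is $\EXP(f)$. Let $\C$ be the space of bounded continuous functions
in $\kk$. Throughout,
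\[
\xi=u\EXP(f),\qquad\eta=v\EXP(f'),\qquad u,v\in\hh,\quad f,f'\in\C .
\]
Such vectors span a dense subspace $\mathcal E$ of $\hh\otimes\Gamma$.
Operators on $\hh$ are identified with their ampliations. For
$T\in\B(\hh\otimes\Gamma)$ and $\psi,\psi'\in\Gamma$, the \emph{slice}
$\langle\psi,T\psi'\rangle$ is the operator on $\hh$ with matrix elements
$\langle u\psi,Tv\psi'\rangle$.

Let $a_k$ and $a_k^\dag$ be the annihilation and creation processes in the
direction $e_k$. From stochastic calculus we need only the first
fundamental formula \cite[\S\S25, 27]{KRP}: the integral
$I_t=\int_0^t\{\sum_kE_k\,da_k+\sum_kF_k\,da_k^\dag+G\,ds\}$ satisfies
\begin{equation}\label{fund}
\langle\xi,I_t\eta\rangle=\int_0^t\Big\{\langle\xi,G(s)\eta\rangle+
\sum_k\big\langle\xi,\big(\overline{f_k(s)}F_k(s)+f'_k(s)E_k(s)\big)\eta
\big\rangle\Big\}\,ds .
\end{equation}
The integral exists on $\mathcal E$ if the integrands are adapted,
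strongly continuous and uniformly bounded, with
$\sum_k\sup_s(\|E_k(s)\|+\|F_k(s)\|)<\infty$.

For $p\in\kk$, the Weyl operator $\W(p)$ is the unitary given by
\[
\W(p)\EXP(f)=e^{-\frac12\|p\|^2-\langle p,f\rangle}\,\EXP(f+p).
\]
It is strongly continuous in $p$, and
$\W(p)^*\W(q)=e^{i\Imag\langle p,q\rangle}\W(q-p)$ \cite[\S20]{KRP}.

We shall let $p$ depend on a point of the spectrum $X$ of $\D=C(X)$. By
the spectral theorem, $\hh=\bigoplus_nL^2(X,\mu_n)$ with $\D$ acting by
multiplication, so that $\hh\otimes\Gamma=\bigoplus_nL^2(X,\mu_n;\Gamma)$.
An element $b=(b_k)$ of $\ell^1(\Zd,\D)$ is in particular a continuous
function $X\to\kk_0$. Define $\W_t(b)$ to be the unitary on
$\hh\otimes\Gamma$ which acts at $\omega\in X$ as
$\W(\chi_{[0,t]}\otimes b(\omega))$. It is adapted and commutes with $\D$.
By dominated convergence it is jointly strongly continuous in $(t,b)$. The
scalar formulas, applied at each $\omega$, give
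\begin{align}
\W_t(c)^*\,\W_t(b)&=\exp\Big(it\sum_k\Imag(c_k^*b_k)\Big)\,\W_t(b-c),
\label{weyl}\\
\langle\EXP(f),\W_t(b)\EXP(f')\rangle&=e^{\langle f,f'\rangle}
\exp\int_0^t\sum_k\Big(\overline{f_k(s)}\,b_k-f'_k(s)\,b_k^*
-\tfrac12b_k^*b_k\Big)ds, \label{slice}
\end{align}
the latter for all $f,f'\in\kk$. These slices determine $\W_t(b)$.
Comparing them, and using (\ref{normal}), we get
\begin{equation}\label{conj}
U_h^*\,\W_t(b)\,U_h=\W_t\big((U_h^*b_kU_h)_k\big).
\end{equation}

\section{Evans-Hudson type dilation}

The equation to be solved is, for $x\in\A_{loc}$,
\begin{equation}\label{qsde}
dj_t(x)=\sum_kj_t(\delta_k^\dag x)\,da_k(t)+\sum_kj_t(\delta_kx)\,
da_k^\dag(t)+j_t(\LL x)\,dt,\qquad j_0(x)=x\otimes1_\Gamma .
\end{equation}
Since $r$ need not be local, the right side involves the values of $j_t$
outside $\A_{loc}$, and some continuity in $x$ has to be part of the
problem. By a \emph{solution} we mean a family of linear maps $j_t$ from
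$\A$ to operators on $\mathcal E$, with each process $j_t(x)$ adapted,
which satisfies (\ref{qsde}) and
\begin{equation}\label{bound}
\sup\{|\langle\xi,j_t(x)\eta\rangle|:t\le t_0,\ \|x\|\le1\}<\infty
\qquad\text{for all }\xi,\eta,t_0 .
\end{equation}
The uniqueness argument in \cite{GSS} uses such a bound tacitly. It holds
for any family of contractions, and for local $r$ it can be omitted
(Remark \ref{local}).

Given $f,f'\in\C$, put
\[
\theta_s=\LL+\sum_k\big(\overline{f_k(s)}\,\delta_k+f'_k(s)\,\delta_k^\dag\big)
\qquad\text{on }\A_{loc}.
\]
The lemma below shows that these series converge absolutely at each local
element. So, by (\ref{fund}) and (\ref{bound}), every solution satisfies
\begin{equation}\label{weak}
\langle\xi,j_t(x)\eta\rangle=\langle\xi,x\eta\rangle+
\int_0^t\langle\xi,j_s(\theta_sx)\eta\rangle\,ds,\qquad x\in\A_{loc}.
\end{equation}

\begin{lema}\label{lem}
Let $x=U_h$ and $b_k=r_k-x^*r_kx$. Then $b\in\ell^1(\Zd,\D)$, so that
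\[
H=\sum_k\Imag(r_k^*b_k),\qquad \ell=iH-\tfrac12\sum_kb_k^*b_k,\qquad
m(s)=\ell+\sum_k\big(\overline{f_k(s)}\,b_k-f'_k(s)\,b_k^*\big)
\]
belong to $\D$, and $m$ is bounded and continuous. For $y\in\D_{loc}$,
\begin{equation}\label{mult}
\LL(xy)=xy\,\ell,\qquad\theta_s(xy)=xy\,m(s).
\end{equation}
\end{lema}

\begin{proof}
We have $b_k\in\D$ by (\ref{normal}). For a given $g$, at most $|g||h|$
translates of the support of $g$ meet the support of $h$. Hence
\[
\sum_k\|b_k\|=\sum_k\|[x,r_k]\|\le2|h|\sum_g|c_g||g|<\infty .
\]
Since $r_kx=x(r_k-b_k)$, $r_k^*x=x(r_k-b_k)^*$ and $\D$ is commutative,
\[
\delta_k(xy)=xy\,b_k,\qquad\delta_k^\dag(xy)=-xy\,b_k^*,
\]
\[
\LL_k(xy)=\tfrac12xy\{-b_k^*r_k+(r_k-b_k)^*b_k\}
=xy\{i\Imag(r_k^*b_k)-\tfrac12b_k^*b_k\}.
\]
Summing over $k$ gives (\ref{mult}).
\end{proof}

We can now prove the theorem of Goswami, Sahu and Sinha, together with a
formula for the flow.

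\begin{thm}\label{main}
Let $r$ be as in (\ref{r}).

\noindent(a) The QSDE (\ref{qsde}) has a unique solution. It satisfies
$j_t(1)=1$ and, with $b$ and $H$ as in Lemma \ref{lem},
\begin{equation}\label{formula}
j_t(U_h)=U_h\,e^{itH}\,\W_t(b).
\end{equation}
(b) For $x,y\in\A$,
$\langle\xi,j_t(xy)\eta\rangle=\langle j_t(x^*)\xi,j_t(y)\eta\rangle$.

\noindent(c) The map $j_t$ is a contraction on $\A_{loc}$, and its unique
continuous extension is a unital $*$-homomorphism
$\A\to\A''\,\bar\otimes\,\B(\Gamma)$. All slices of $j_t(x)$ lie in $\A$,
and $\langle\EXP(0),j_t(x)\EXP(0)\rangle=P_t(x)$ for $x\in\A$.
\end{thm}

\begin{proof}
\emph{The homomorphisms.} For finite $\Lambda\subset\Zd$, let $r^\Lambda$
be the family $(r_k)$ with the entries outside $\Lambda$ replaced by $0$,
and define $b^\Lambda$ likewise. Consider the unital $*$-homomorphisms
\[
j_t^\Lambda(x)=\W_t(r^\Lambda)^*\,x\,\W_t(r^\Lambda),\qquad x\in\A .
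\]
For $x=U_h$, (\ref{conj}) and (\ref{weyl}) give
\[
j_t^\Lambda(x)=x\,\W_t(r^\Lambda-b^\Lambda)^*\,\W_t(r^\Lambda)
=x\,\exp\Big(it\sum_{k\in\Lambda}\Imag(r_k^*b_k)\Big)\,\W_t(b^\Lambda).
\]
As $\Lambda\uparrow\Zd$, we have $b^\Lambda\to b$ in $\ell^1(\Zd,\D)$, so
this converges strongly to the right side of (\ref{formula}). The
$j_t^\Lambda$ are contractions and the $U_h$ are total in $\A$. Hence the
strong limit $j_t(x)=\lim_\Lambda j_t^\Lambda(x)$ exists for every
$x\in\A$. Bounded strong limits preserve products, and weak limits preserve
adjoints, so $j_t$ is a unital $*$-homomorphism. In particular it is a
contraction and satisfies (b) and (\ref{bound}).

By (\ref{formula}) and (\ref{slice}), the process $j_t(x)$ is adapted and
strongly continuous and has all its slices in $\A$, first for $x=U_h$ and
then for all $x$ by density. The last property implies that $j_t(x)$
commutes with $\A'$, that is, $j_t(x)\in\A''\,\bar\otimes\,\B(\Gamma)$.

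\emph{The equation.} Let $x=U_h$ and $y\in\D$. Since $y$ commutes with
$\W_t(r^\Lambda)$, we have $j_t(xy)=j_t(x)y$. So (\ref{formula}) and
(\ref{slice}) give
\begin{equation}\label{exp}
\langle\EXP(f),j_t(xy)\EXP(f')\rangle
=e^{\langle f,f'\rangle}\,xy\,\exp\int_0^tm(s)\,ds .
\end{equation}
The $t$-derivative of this expression at $y=1$ is its value at $y=m(t)$,
and $x\,m(t)=\theta_tx$ by (\ref{mult}). This proves (\ref{weak}) for
$x=U_h$, and so for all local $x$. The stochastic integrals in
(\ref{qsde}) exist, because $j_s$ is a contraction and
$\sum_k(\|\delta_kx\|+\|\delta_k^\dag x\|)<\infty$. By (\ref{fund}),
equation (\ref{weak}) says that the two sides of the integrated form of
(\ref{qsde}) have the same matrix elements on $\mathcal E$. Thus $j_t$ is
a solution.

\emph{Uniqueness.} Let $j'_t$ be another solution. Fix $x=U_h$, $\xi$,
$\eta$ and $t_0$, and define linear functionals on $\D$ by
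$\phi_t(y)=\langle\xi,\{j_t(xy)-j_t'(xy)\}\eta\rangle$. By (\ref{bound})
there is a constant $C$ with $\|\phi_t\|\le C$ for $t\le t_0$. By
(\ref{weak}) and (\ref{mult}),
\[
\phi_t(y)=\int_0^t\phi_s\big(y\,m(s)\big)\,ds,\qquad y\in\D_{loc}.
\]
Put $M=\sup_s\|m(s)\|$. As $\D_{loc}$ is dense in $\D$, induction gives
$\|\phi_t\|\le C(Mt)^n/n!$ for all $n$ and all $t\le t_0$. So $\phi_t=0$,
and $j_t'(U_h)=j_t(U_h)$. By linearity and (\ref{bound}), $j'_t=j_t$.

\emph{The expectation.} For $x=U_h$, the vacuum slice of $j_t(x)$ is
$z(t)=xe^{t\ell}$, by (\ref{exp}). Since $\hat\LL$ is closed, (\ref{mult})
extends to $\hat\LL(xy)=xy\ell$ for all $y\in\D$. So $z$ is a continuously
differentiable solution of $z'=\hat\LL z$, $z(0)=x$, and therefore
$z(t)=P_t(x)$. The general case follows by linearity and density.
\end{proof}

\begin{rmrk}\label{local}\rm
If $r$ is local, the structure maps preserve $\A_{loc}$, and uniqueness
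holds among solutions defined only on $\A_{loc}$, without (\ref{bound}).
Indeed, only finitely many $b_k$ are then nonzero, and $m$ takes its values
in a finite dimensional unital subalgebra of $\D_{loc}$. Restrict $\phi_t$
to that subalgebra. Each $\phi_t(y)$ is continuous in $t$ by (\ref{weak}),
so the constant $C$ exists automatically.
\end{rmrk}

\begin{rmrk}\rm
The second moment in (\ref{r}) enters only through Matsui's theorem.
Everything in Theorem \ref{main} except the identification with $P_t$ has
been proved under the weaker hypothesis $\sum_g|c_g||g|<\infty$.
\end{rmrk}

\section{Covariance of the EH flow}

For $n\in\Zd$, let $\gamma_n$ be the second quantisation of the shift
$e_k\mapsto e_{k+n}$, and let $\sigma_n$ be conjugation by the unitary
$\tau_n\otimes\gamma_n$. The covariance theorem of
\cite[Theorem 4.2]{GSS} can be read off from the approximating maps.

\begin{thm}
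For $t\ge0$ and $n\in\Zd$ we have $\sigma_n\circ j_t\circ\tau_{-n}=j_t$.
\end{thm}

\begin{proof}
Applying $\sigma_n$ to $\W_t(r^\Lambda)$ replaces $r_k$, $f_k$, $f'_k$ in
the slices (\ref{slice}) by $r_{k+n}$, $f_{k+n}$, $f'_{k+n}$. Hence
$\sigma_n(\W_t(r^\Lambda))=\W_t(r^{\Lambda+n})$, and so
$\sigma_n\circ j_t^\Lambda\circ\tau_{-n}=j_t^{\Lambda+n}$. Now let
$\Lambda\uparrow\Zd$.
\end{proof}

\section{Range of the EH flow}

In the arXiv version of \cite{GSS} the target of $j_t$ is written
$\A\otimes\B(\Gamma)$, without specifying the completion. In Theorem
\ref{main}(c) we followed the convention of \cite{DGS}: operators in
$\A''\,\bar\otimes\,\B(\Gamma)$ whose slices lie in $\A$. The next result
shows that the range lies in a smaller algebra, and that the assertion for
the spatial $C^*$-tensor product $\otimes_{\min}$ is true for local $r$
but false in general. Write $\K$ for the compact operators on $\Gamma$.

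\begin{ppsn}
(i) The range of $j_t$ lies in the multiplier algebra of
$\A\otimes_{\min}\K$.

\noindent(ii) If $r$ is local, it lies in $\A\otimes_{\min}\B(\Gamma)$.

\noindent(iii) There is an $r$ satisfying (\ref{r}) such that
$j_t(\A)\not\subseteq\A\otimes_{\min}\B(\Gamma)$ for every $t>0$.
\end{ppsn}

\begin{proof}
(i) For $K\in\K$, the function
$\omega\mapsto\W(\chi_{[0,t]}\otimes b(\omega))K$ is norm continuous.
Hence $\W_t(b)(1\otimes K)\in C(X,\K)=\D\otimes_{\min}\K$. By
(\ref{formula}), left multiplication by $j_t(U_h)$ preserves
$\A\otimes_{\min}\K$. By density the same is true of every $j_t(x)$.
Taking adjoints gives the statement for right multiplication.

(ii) Here $b$ takes finitely many values on $X$. So $\W_t(b)$ is a finite
sum of tensor products of a projection in $\D$ with a Weyl operator, and
(\ref{formula}) applies.

(iii) Take $N=2$, $d=1$, $W=V$ and $r=V^{(0)}\sum_{n\ge1}2^{-n}V^{(n)}$.
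This element satisfies (\ref{r}) and is self-adjoint with spectrum
$[-1,1]$. For $x=U^{(0)}$ we have $b_0=2r$. For $n\in\mathbb Z$, let
$\psi_n$ be the normalised exponential vector of
$-\frac{i\pi n}{4t}\chi_{[0,t]}\otimes e_0$. By (\ref{formula}) and
(\ref{slice}),
\[
\langle\psi_n,j_t(x)\psi_n\rangle=x\,e^{t\ell}\,e^{i\pi nr}.
\]
The factor $xe^{t\ell}$ is invertible, and the unitaries $e^{i\pi nr}$ are
at mutual distance $2$. So these slices do not form a totally bounded set.
However, the slices by unit vectors of a finite sum of simple tensors form
a bounded subset of a finite dimensional space. Those of a norm limit of
such sums therefore form a totally bounded set. Hence
$j_t(x)\notin\A\otimes_{\min}\B(\Gamma)$.
\end{proof}

\begin{thebibliography}{GSS}

\bibitem{Ar} Araki, H.; Factorizable representation of current algebra.
Publ. Res. Inst. Math. Sci. (1969/70) {\bf 5}, 361--422.

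\bibitem{Ah} Arhancet, C.; Dilations of markovian semigroups of measurable
Schur multipliers. arXiv:1910.14434.

\bibitem{BW} Belton, A. C. R. and Wills, S. J.; An algebraic construction
of quantum flows with unbounded generators. arXiv:1209.3639.

\bibitem{DGS} Das, B., Goswami, D. and Sinha, K. B.; A homomorphism
theorem and a Trotter product formula for quantum stochastic flows with
unbounded coefficients. arXiv:1001.0233.

\bibitem{Em} Emch, G. G.; Non-Markovian model for the approach to
equilibrium. J. Math. Phys. (1966) {\bf 7}, 1198--1206.

\bibitem{GPS} Goswami, D., Pal, A. K. and Sinha, K. B.; Stochastic
dilation of a quantum dynamical semigroup on a separable unital
$C^*$-algebra. Infin. Dimens. Anal. Quantum Probab. Relat. Top. (2000)
{\bf 3}, 177--184.

\bibitem{GSS} Goswami, D., Sahu, L. and Sinha, K. B.; Dilation of a class
of quantum dynamical semigroups with unbounded generators on UHF algebras.
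Ann. Inst. H. Poincar\'e Probab. Statist. (2005) {\bf 41}, 505--522.
Theorem numbers refer to arXiv:math/0310452.

\bibitem{GS} Goswami, D. and Sinha, K. B.; Hilbert modules and stochastic
dilation of a quantum dynamical semigroup on a von Neumann algebra. Comm.
Math. Phys. (1999) {\bf 205}, 377--403.

\bibitem{HP} Hudson, R. L. and Parthasarathy, K. R.; Quantum Ito's formula
and stochastic evolutions. Comm. Math. Phys. (1984) {\bf 93}, 301--323.

\bibitem{Ma} Matsui, T.; Markov semigroups on UHF algebras. Rev. Math.
Phys. (1993) {\bf 5}, 587--600.

\bibitem{KRP} Parthasarathy, K. R.; ``An introduction to quantum
stochastic calculus'', Monographs in Mathematics {\bf 85}, Birkh\"auser,
Basel, 1992.

\bibitem{PS} Parthasarathy, K. R. and Schmidt, K.; ``Positive definite
kernels, continuous tensor products, and central limit theorems of
probability theory'', Lecture Notes in Mathematics {\bf 272}, Springer,
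Berlin, 1972.

\bibitem{Ra} Radin, C.; Approach to equilibrium in a simple model. J.
Math. Phys. (1970) {\bf 11}, 2945--2955.

\bibitem{SS} Sahu, L. and Singh, P.; Some quantum dynamical semi-groups
with quantum stochastic dilation. arXiv:1505.05296.

\end{thebibliography}
\end{document}
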